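\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vL}{\boldsymbol{L}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vA}{\boldsymbol{A}}
\newcommand{\vQ}{\boldsymbol{Q}}
\newcommand{\ea}{\mathsf{a}}
\newcommand{\eb}{\mathsf{b}}
\newcommand{\ec}{\mathsf{c}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Supernomial identities, continued fractions\\ and $q$-difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the boson--fermion identities of
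Schilling and Warnaar, which equate alternating sums of $q$-supernomial
coefficients with multiple sums attached to the continued fraction of $p/k$.
A generating function for the multiple sums is evaluated by means of the
$q$-binomial theorem and an operator form of the formula for a difference of
cotangents. The identities follow by taking its constant term. The
one-parameter identities of Berkovich, McCoy and Schilling on which the
original proof rests are not assumed, but come out as a special case.
The normalizing exponent is obtained in closed form.
\end{abstract}

\section{Introduction}

For integers $L$ and $m$, write
\begin{equation*}
\qbin{L}{m}=\prod_{i=1}^m\frac{1-q^{L-m+i}}{1-q^i}\quad(m\geq 0),
\qquad \qbin{L}{m}=0\quad(m<0)
\end{equation*}
for the Gaussian polynomial. It vanishes for $0\leq L<m$, but negative $L$ is
allowed and $\qbin{-1}{0}=1$. We need three of its standard
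properties~\cite{Andrews76}: the relations
\begin{equation}\label{pascal}
\qbin{L}{m}_{1/q}=q^{-m(L-m)}\qbin{L}{m},\qquad
\qbin{L+1}{m}=\qbin{L}{m}+q^{L+1-m}\qbin{L}{m-1},
\end{equation}
and the $q$-binomial theorem in the form
\begin{equation}\label{qbt}
\prod_{i=0}^m\frac{1}{1-q^{\pm(m/2-i)}\xi}
=\sum_{i\geq 0}q^{-mi/2}\qbin{m+i}{m}\xi^i .
\end{equation}

A polynomial boson--fermion identity equates an alternating sum of Gaussian
polynomials with a multiple sum of their products. Berkovich and
McCoy~\cite{BM96} attached such identities to every fraction $p/k$, using the
decomposition of Takahashi and Suzuki~\cite{TS72}. These depend on one size
parameter $L$. They were proven by Berkovich, McCoy and Schilling~\cite{BMS98},
who embed them in a much larger family and verify a system of recurrences by
telescopic expansions. Foda and Welsh~\cite{FW00} gave a second proof through a
detailed analysis of lattice paths, and special cases follow from the Burge
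transform~\cite{Burge93,FLW98}.

Schilling and Warnaar replaced $L$ by a vector $\vL$, and the Gaussian
polynomials in the alternating sum by $q$-supernomial coefficients. To prove
their main result~\cite[theorem~5.1]{SW98}, they derive recurrences in $\vL$
for both sides, show that a solution is determined by its values at
$\vL=(L,0,\dots,0)$, and take those values from ref.~\cite{BMS98}. Most of the
difficulty thus lies in the one-parameter case, and we know of no proof of the
full theorem that avoids the long arguments of refs.~\cite{BMS98,FW00}.

Here the whole theorem, one-parameter case included, is derived from
\eqref{pascal} and \eqref{qbt}. We attach an operator to each term of the
multiple sum in such a way that every summation becomes an instance
of~\eqref{qbt}. For $\vL=\boldsymbol 0$ each summation leaves at most one
boundary term, and the boundary terms telescope. Nonzero $\vL$ amounts to
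multiplication by a product of operators that generates the $q$-supernomials.
No uniqueness argument or enlarged family of end points is needed.

Several ingredients have precedents. The closest is the work of Di~Francesco
and Kedem on fusion products~\cite{DFK14,DFK18}. The relations \eqref{Qsys}
are their quantum $Q$-system of type A$_1$, the operators $D_j$ are their
raising operators up to normalization, and lemma~\ref{lem_S} is an explicit
form of their character formula. Summing one variable at a time inside a
constant term, and discarding terms by polynomiality as in lemma~\ref{lem_L},
is also their method; for earlier work at $q=1$ see refs.~\cite{HKOTY99,KL97}.
Equation \eqref{cot} has the shape of the noncommutative angles of Berenstein
and Retakh~\cite{BR18}, whose additivity encodes exchange relations. Following
the Euclidean algorithm with two moves, here \eqref{Mc} and \eqref{Md}, is the
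strategy of refs.~\cite{Burge93,FLW98,FLPW00,FW00}, and the special role of
$\qbin{-1}{0}$ was observed in ref.~\cite{FW00}. What we believe to be new is
the use of one family of operators along the entire continued fraction, and the
resulting closed form in lemma~\ref{lem_G}. No result of these papers is used
in the proof.

Section~\ref{sec2} introduces the operators and treats the bosonic side.
Section~\ref{sec3} recalls the continued fraction data, states the theorem and
proves it. Some remarks follow in section~\ref{sec4}.

\section{$q$-Difference operators and $q$-supernomial coefficients}\label{sec2}

\subsection{Preliminaries}

We write $\Z_+$ for the non-negative integers, and $\theta(P)$ for $1$ if $P$
is true and $0$ otherwise. All operators act linearly on formal Laurent series
in $x$ over $\mathbb{Q}(q^{1/4})$, and $\CT$ denotes the coefficient of $x^0$.
An operator has \emph{order} $d$ if it raises the lowest exponent of every
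nonzero series by exactly $d$. A series of such operators \emph{converges} if,
for each $d$, only finitely many of its nonzero terms have order below $d$.
Convergent series may be rearranged, and multiplied termwise by any operator
that has an order.

For $v=(h,c)\in\Z^2$ put $|v|=h$, call $v$ \emph{positive} if $h>0$, and define
\begin{equation*}
X_v\,x^i=q^{c(2i+h)/4}x^{i+h}.
\end{equation*}
Then $X_vX_w=q^{\langle v,w\rangle/4}X_{v+w}$, where
$\langle(h,c),(h',c')\rangle=ch'-hc'$. Our analogues of the sine and the
cotangent are
\begin{equation*}
s_v=X_{-v}-X_v\qquad\text{and, for positive $v$,}\qquad
g_v=\sum_{j\geq0}X_{2jv}.
\end{equation*}
For positive $v$ we have $s_vg_v=g_vs_v=X_{-v}$, so that $s_v$ is invertible.
Its order is $-|v|$. If $v$ and $w$ are both positive, then
\begin{equation*}
s_w(g_w-g_v)s_v=X_{-w}s_v-s_wX_{-v}=X_wX_{-v}-X_{-w}X_v
=q^{\langle v,w\rangle/4}s_{v-w}.
\end{equation*}
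Together with the same equation for $v$ and $w$ interchanged, this gives
\begin{equation}\label{cot}
g_w-g_v=q^{\langle v,w\rangle/4}\,s_w^{-1}s_{v-w}s_v^{-1}
=q^{-\langle v,w\rangle/4}\,s_v^{-1}s_{v-w}s_w^{-1}.
\end{equation}

The words \emph{symmetric} and \emph{antisymmetric} are reserved for Laurent
\emph{polynomials} with $f(1/x)=f(x)$ and $f(1/x)=-f(x)$, respectively.
The substitution $x\to1/x$ turns $X_v$ into $X_{-v}$, so $s_v$ maps each of
these two classes into the other. An antisymmetric polynomial has constant term
zero. It is divisible by $s_{(1,0)}=x^{-1}-x$, and the quotient is symmetric.

\subsection{Symmetries and expansions of the operators}

\begin{definition}\label{def_M}
A pair $(v,w)$ is admissible if $w$ and $v-w$ are positive and
$\eps=\langle v,w\rangle=\pm1$. For such a pair set
\begin{equation*}
\rho=q^{\eps/2},\qquad R=s_w^{-1}s_v,\qquad \bar R=s_vs_w^{-1},\qquad
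R_\pm=s_w^{-1}s_{v\pm w},
\end{equation*}
and, for $\mu,m\in\Z$,
\begin{equation*}
M_{v,w}(\mu,m)=\rho^{-(\mu+1)(m+1)/2}\,s_wR^{-\mu-1}R_-^{m+1}.
\end{equation*}
\end{definition}

The order of $M_{v,w}(\mu,m)$ is
\begin{equation}\label{order}
(\mu-m)\,|v-w|+m\,|w|.
\end{equation}

\begin{lemma}\label{lem_M}
Let $(v,w)$ be admissible and let $\mu,m,m',i,i'$ be integers. Then
\begin{align}
M_{v,w}(0,0)&=s_w(g_w-g_v)s_w,\label{Ma}\\
\bar R^{\,i}M_{v,w}(\mu,m)R^{i'}
&=q^{\eps(i'-i)(m+1)/4}M_{v,w}(\mu-i-i',m),\label{Mb}\\
M_{v,v-w}(\mu,m)&=M_{v,w}(\mu,\mu-m)\qquad(\mu\geq0),\label{Mc}\\
M_{v+w,w}(m,m')&=\sum_{i\geq0}q^{-mi/2}\qbin{m+i}{m}M_{v,w}(2m+2i-m',m)
\qquad(m\geq0).\label{Md}
\end{align}
\end{lemma}

By \eqref{order}, the order of the $i$-th term of \eqref{Md} exceeds that of
the left-hand side by $2i|v-w|$. Substituting \eqref{Md} into a convergent
series therefore gives a convergent series.

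\begin{proof}[Proof of lemma~\ref{lem_M}]
Equation \eqref{cot} gives
\begin{gather*}
(g_w-g_v)s_w=\rho^{1/2}R_-R^{-1}=\rho^{-1/2}R^{-1}R_-,\\
(g_w-g_{v+w})s_w=\rho^{-1/2}R_+^{-1}R,\qquad
(g_v-g_{v+w})s_w=\rho^{1/2}R_+^{-1}R^{-1}.
\end{gather*}
The first line proves \eqref{Ma} and the first of the relations
\begin{equation}\label{Qsys}
R_-R=\rho RR_-,\qquad R_+R_-=\rho^{-1}R^2-1.
\end{equation}
The second relation holds because the first line is the difference of the two
expressions in the second line. Equation \eqref{Mb} follows from
$\bar Rs_w=s_wR$ and $R_-R=\rho RR_-$.

Replacing $w$ by $v-w$ changes $\rho,s_w,R,R_-$ into
$\rho^{-1},s_wR_-,R_-^{-1}R,R_-^{-1}$. Hence \eqref{Mc} follows from
$R_-(R^{-1}R_-)^{\mu+1}=\rho^{-(\mu+1)(\mu+2)/2}R^{-\mu-1}R_-^{\mu+2}$.

Finally, \eqref{Qsys} gives $R_+^{-1}=(\rho R^2-1)^{-1}R_-$. The operator
$\xi=\rho^{-m-1}R^{-2}$ has positive order, so by \eqref{qbt}
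\begin{equation*}
R_+^{-m-1}=\Bigl(\prod_{i=0}^m(\rho^{2i+1}R^2-1)^{-1}\Bigr)R_-^{m+1}
=\sum_{i\geq0}q^{-mi/2}\qbin{m+i}{m}\xi^{m+i+1}R_-^{m+1}.
\end{equation*}
Multiplied on the left by $s_w$, this is \eqref{Md} for $m'=-1$. For general
$m'$ multiply also on the right by $\rho^{-(m+1)(m'+1)/2}R^{m'+1}$ and
use~\eqref{Mb}.
\end{proof}

\subsection{$q$-Supernomial coefficients and alternating sums}

We recall the $q$-supernomials of ref.~\cite{SW98}.

\begin{definition}
For $\vL\in\Z_+^N$ put $\lambda_j=L_j+\dots+L_N$ and
$\ell_N=\lambda_1+\dots+\lambda_N$. For $h\in\Z+\ell_N/2$, and with
$i_{N+1}=0$,
\begin{align*}
\qbin{\vL}{h}&=\sum_{i_1+\dots+i_N=h+\ell_N/2}
q^{\sum_{j=2}^Ni_{j-1}(\lambda_j-i_j)}\prod_{j=1}^N\qbin{L_j+i_{j+1}}{i_j},\\
T(\vL,h)&=q^{(\lambda_1^2+\dots+\lambda_N^2)/4-h^2/N}\qbin{\vL}{h}_{1/q}.
\end{align*}
\end{definition}

By the first relation in \eqref{pascal}, their generating function is
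\begin{equation}\label{SL}
S_{\vL}:=\sum_hq^{h^2/N}T(\vL,h)\,x^{2h}
=\sum_{i_1,\dots,i_N\geq0}\ \prod_{j=1}^N
q^{(i_j-\lambda_j/2)^2}\qbin{L_j+i_{j+1}}{i_j}x^{2i_j-\lambda_j}.
\end{equation}
For $j\geq0$ let
\begin{equation*}
D_j=q^{-1/4}s_{(1,0)}^{-1}s_{(j+1,1)}.
\end{equation*}
Each $D_j$ preserves symmetric polynomials, and $D_01=1$. The next two lemmas
turn alternating sums of $q$-supernomials into constant terms.

\begin{lemma}\label{lem_S}
For $\vL\in\Z_+^N$ we have $S_{\vL}=D_N^{L_N}\cdots D_1^{L_1}1$.
In particular, $S_{\vL}$ is symmetric.
\end{lemma}

\begin{lemma}\label{lem_CT}
Let $\ea=(a,a')$, $\eb=(b,b')$ and $z=(p,k)$ be positive, let
$\ec\in\{\ea,\eb\}$, and let $S=\sum_iS_ix^i$ be symmetric. Then
$\CT\bigl(s_\ea(g_\ec-g_z)s_\eb S\bigr)$ equals $q^{((2a-b)b'-aa')/4}$ times
\begin{equation}\label{alt}
\sum_{j\in\Z}\Bigl\{q^{-j(pkj+pb'-ka)}S_{b-a+2pj}
-q^{-(pj+a)(kj+b')}S_{b+a+2pj}\Bigr\}.
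\end{equation}
\end{lemma}

\begin{proof}[Proof of lemma~\ref{lem_S}]
Put $Y_j=X_{-(j,1)}$. From $X_{\pm(j+1,1)}=q^{1/4}x^{\pm1}X_{\pm(j,1)}$ and
\eqref{Qsys} we get, for $j\geq1$,
\begin{equation*}
D_j=Y_j+q^{1/4}xD_{j-1},\qquad Y_jx=q^{-1/2}xY_j,\qquad
D_{j-1}D_j=q^{1/2}D_jD_{j-1}.
\end{equation*}
Thus $W(\lambda,\mu)=Y_j^{\lambda-\mu}D_j^\mu$ satisfies
$W(\lambda,0)=q^{\lambda^2/4}x^{-\lambda}Y_{j-1}^\lambda$ and, on expanding the
leftmost $D_j$,
\begin{equation*}
W(\lambda,\mu+1)=W(\lambda,\mu)
+q^{\mu-\lambda/2+3/4}\,x\,W(\lambda-1,\mu)D_{j-1}.
\end{equation*}
Induction on $\mu$, using the second relation in \eqref{pascal}, gives
\begin{equation*}
Y_j^{\lambda-\mu}D_j^\mu=\sum_{i=0}^\mu q^{(i-\lambda/2)^2}\qbin{\mu}{i}
x^{2i-\lambda}\,Y_{j-1}^{\lambda-i}D_{j-1}^i .
\end{equation*}
Apply this to $D_N^{L_N}\cdots D_1^{L_1}1$ for $j=N,\dots,1$ in turn, with
$\lambda=\lambda_j$, $\mu=L_j+i_{j+1}$ and $i=i_j$. Since $Y_01=D_01=1$, the
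result is \eqref{SL}.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem_CT}]
Let $\tau_j=\CT(X_{-\ea}X_{2jz}s_\eb S)$. The substitution $x\to1/x$ shows that
$\CT(X_\ea X_{2jz}s_\eb S)=-\tau_{-j}$, so that
\begin{equation*}
\CT(s_\ea g_zs_\eb S)=\tau_0+\sum_{j\in\Z}\tau_j.
\end{equation*}
The operator $s_\ea g_\ec s_\eb$ is $X_{-\ea}s_\eb$ or $s_\ea X_{-\eb}$. In
either case $\CT(s_\ea g_\ec s_\eb S)=\tau_0$, because
$\CT(X_\ea X_{-\eb}S)=\CT(X_{-\ea}X_\eb S)$. The required constant term is
therefore $-\sum_j\tau_j$. By the definition of $X_v$,
\begin{equation*}
-\tau_j=q^{-aa'/4+kj(a-pj)}\Bigl(q^{b'(2a-b-4pj)/4}S_{a-b-2pj}
-q^{-b'(2a+b-4pj)/4}S_{a+b-2pj}\Bigr).
\end{equation*}
Now use $S_{-i}=S_i$ in the first term and replace $j$ by $-j$ in the second.
\end{proof}

\section{Continued fractions and the boson--fermion identities}\label{sec3}

\subsection{The Takahashi--Suzuki decomposition}

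Let $p,k$ be coprime with $0<2k<p$, and write
\begin{equation*}
\frac pk=1+\nu_0+\cfrac{1}{\nu_1+\dots+\cfrac{1}{\nu_n+2}}
\end{equation*}
with $\nu_0,\dots,\nu_{n-1}\geq1$ and $\nu_n\geq0$. For $k=1$ this means $n=0$
and $p=\nu_0+3$. Put $t_0=-1$, $t_i=\nu_0+\dots+\nu_{i-1}$ for
$1\leq i\leq n+1$, and $t=t_{n+1}$. Define vectors in $\Z^2$ by
\begin{equation*}
y_{-1}=(0,1),\qquad y_0=(1,0),\qquad
y_{i+1}=y_{i-1}+(\nu_i+\delta_{i,0}+2\delta_{i,n})\,y_i\quad(0\leq i\leq n),
\end{equation*}
so that $y_{n+1}=z:=(p,k)$. In the notation of ref.~\cite{SW98}, the vector
$y_i$ is $(y_i,y_i-\bar y_i)$.

\begin{definition}
An index $0\leq j\leq t+2$ lies in zone $i$ $(0\leq i\leq n)$ if
$t_i<j\leq t_{i+1}+2\delta_{i,n}$. In that case
\begin{equation*}
v_j=y_{i-1}+(j-t_i)\,y_i,\qquad w_j=y_i,\qquad\eps_j=(-1)^i.
\end{equation*}
For $j\leq t+1$, the Takahashi length $l_{j+1}$ and the truncated length
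$\bar l_{j+1}$ are given by $v_j=(l_{j+1},l_{j+1}-\bar l_{j+1})$. The indices
$t_1,\dots,t_n$ are called junctions, and all others ordinary.
\end{definition}

Since $v_{t_i}=y_i$ for $1\leq i\leq n$, we have
\begin{equation}\label{euclid}
v_{j+1}=v_j+w_j,\qquad
w_{j+1}=\begin{cases}w_j&\text{if $j$ is ordinary},\\
v_j&\text{if $j$ is a junction}.\end{cases}
\end{equation}
Moreover $v_{t+2}=z$ and $\langle v_j,w_j\rangle=\eps_j$, while in zone $0$ we
have $v_j=(j+1,1)$ and $w_j=(1,0)$. Hence $(v_j,w_j)$ is admissible for
$1\leq j\leq t+2$. We denote the operators that definition~\ref{def_M} attaches
to this pair by $R_j$, $\bar R_j$ and $M_j$. In zone $0$, $R_j=q^{1/4}D_j$.

\subsection{The identities}

Fix indices $0\leq\alpha,\beta\leq t+1$ and write
$v_\alpha=(a,a-\bar a)$ and $v_\beta=(b,b-\bar b)$. Fix also
\begin{equation}\label{range}
1\leq N\leq\min\{\nu_0,\beta\}
\end{equation}
and $\vL\in\Z_+^N$, and set $L_j=0$ for $j>N$.

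\begin{definition}\label{def_B}
For $a+b+\ell_N$ even, and with $r=b-N(b-\bar b)$,
\begin{multline*}
B_{a,b}^{(p,k,N)}(\vL)=q^{\frac{(b-a)^2}{4N}}\sum_{j\in\Z}\Bigl\{
q^{\frac jN(p(p-kN)j+pr-(p-kN)a)}\,T\bigl(\vL,\tfrac{b-a}2+pj\bigr)\\
-q^{\frac1N(pj+a)((p-kN)j+r)}\,T\bigl(\vL,\tfrac{b+a}2+pj\bigr)\Bigr\}.
\end{multline*}
\end{definition}

When $T(\vL,h)$ is expressed through the coefficients of \eqref{SL}, all terms
with denominator $N$ cancel from the exponents. What remains is exactly the sum
\eqref{alt}, with $S=S_{\vL}$ and $b'=b-\bar b$.

On the fermionic side we always take $m_{t+1}=m_{t+2}=0$. For
$1\leq j\leq t+1$ put
\begin{equation}\label{udef}
\begin{aligned}
\tilde m_j&=m_{j+1},&(\vu_a)_j&=\delta_{j,\alpha}
&&\text{if $j$ is ordinary},\\
\tilde m_j&=m_j-m_{j+1},\quad&(\vu_a)_j&=-\theta(\alpha<j)\quad
&&\text{if $j$ is a junction}.
\end{aligned}
\end{equation}
Define $\vu_b$ likewise with $\beta$ in place of $\alpha$, and abbreviate
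$u_j=(\vu_a+\vu_b)_j$. The $(\vm,\vn)$-system is
\begin{equation}\label{mn}
2(m_j+n_j)=m_{j-1}+\tilde m_j+u_j+L_j\qquad(1\leq j\leq t+1).
\end{equation}

\begin{definition}\label{def_F}
Let $m_0=0$ and $\vm=(m_1,\dots,m_t)$. Define the $t\times t$ matrix $B$ by
$(B\vm)_j=2m_j-m_{j-1}-\tilde m_j$. Let $(\vA_{a,b})_j$ be $(\vu_a)_j$ if
$\eps_j=1$ and $(\vu_b)_j$ if $\eps_j=-1$. Then
\begin{equation*}
F_{a,b}^{(p,k,N)}(\vL)=q^{\Delta_{a,b}}\sum_{\vm}
q^{\frac14\vm B\vm-\frac12\vA_{a,b}\vm}\prod_{j=1}^t\qbin{m_j+n_j}{m_j},
\end{equation*}
summed over those $\vm\in\Z_+^t$ for which $n_1,\dots,n_{t+1}$ are integers,
with
\begin{equation}\label{Delta}
\Delta_{a,b}=\tfrac14\bigl(a(a-\bar a)+(b-2a)(b-\bar b)\bigr)
+\tfrac18(\eps_\beta-\eps_\alpha).
\end{equation}
\end{definition}

\begin{theorem}[Schilling and Warnaar]\label{thm}
Let $N$ satisfy \eqref{range}, and let $\vL\in\Z_+^N$ with $a+b+\ell_N$ even.
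Then the sum in definition~\ref{def_F} has finitely many nonzero terms, and
\begin{equation*}
B_{a,b}^{(p,k,N)}(\vL)=F_{a,b}^{(p,k,N)}(\vL).
\end{equation*}
\end{theorem}

Before the proof we check that this is all of theorem~5.1 of ref.~\cite{SW98},
which is worded differently in three respects.

First, it is assumed there that $N\leq\beta$ and $N<(p-1)/k-1$. This
implies~\eqref{range}.

Second, the range of summation is written there as a congruence
$\vm\equiv\vQ_{a,b}\pmod 2$, built from vectors $\vQ^{(j)}$ that solve
$Q_{i-1}-2Q_i+\tilde Q_i=\delta_{i,j}$ for $2\leq i\leq t+1$. The congruence
thus says that $n_2,\dots,n_{t+1}$ are integers. Then $n_1$ is an integer too:
we have $|v_1-w_1|=1$, and summing \eqref{mn} with weights $|v_j-w_j|$ gives
$2\sum_j|v_j-w_j|\,n_j=a+b+\ell_N-2|y_n|$.

Third, $\Delta_{a,b}$ is defined there implicitly. It is independent of $N$,
and is fixed at $N=1$ by requiring that $F$ have lowest term $q^{(b-a)^2/4}$
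for $L_1\geq\max\{b-a,a-b\}$.\footnote{We follow the prescription given after
theorem~5.1 of ref.~\cite{SW98}. In definition~5.5 of that paper the lowest
term is required to be $q^{(b-a)^2/4N}$ for every $N$. This cannot be meant for
all $\vL$ when $N>1$, since at $\vL=(L,0,\dots,0)$ the bosonic side does not
depend on $N$.} For $N=1$ we have $0<a<p$ and $0<r=\bar b<p-k$, so the
polynomial in definition~\ref{def_B} has this lowest term. By
theorem~\ref{thm}, the implicit constant is therefore~\eqref{Delta}.

\subsection{Generating functions for the $(\vm,\vn)$-system}

We now let $m_0$ vary, and impose no condition on the parity of $a+b+\ell_N$.
With $n_j$ given by \eqref{mn}, put
\begin{equation*}
\phi_j=q^{\frac14\eps_j(m_j+1)(\vu_b-\vu_a)_j+\frac14m_jL_j-\frac12m_jn_j}
\qbin{m_j+n_j}{m_j}\qquad(1\leq j\leq t+1).
\end{equation*}

\begin{definition}
Set $G_{t+2}=M_{t+2}(0,0)$ and, for $1\leq j\leq t+1$,
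\begin{equation*}
G_j=\sum\phi_j\phi_{j+1}\cdots\phi_{t+1}\,M_j(m_{j-1},m_j),
\end{equation*}
summed over all integers $m_{j-1},\dots,m_t\geq0$ for which
$n_j,\dots,n_{t+1}$ are integers. Let $G_j^*$ be the same sum with the
condition $m_{j-1}\geq0$ replaced by $n_j\geq0$.
\end{definition}

By \eqref{euclid} and \eqref{Mc},
$M_{j+1}(m_j,m_{j+1})=M_{v_j+w_j,w_j}(m_j,\tilde m_j)$, whether or not $j$ is a
junction. Expand this by \eqref{Md}, calling the summation index $n_j$, and
then apply \eqref{Mb}. We find that if $G_{j+1}$ converges, then so does
$G_j^*$, and
\begin{equation}\label{step}
G_j^*=\bar R_j^{(\vu_a)_j}\,G_{j+1}\,R_j^{(\vu_b)_j}D_j^{L_j}.
\end{equation}
Here we used that $L_j=0$ outside zone $0$.

To keep track of the outer factors, let $\ea_j=v_\alpha$ for $j\leq\alpha$ and
$\ea_j=w_j$ for $j>\alpha$. Define $\eb_j$ in the same way from $\beta$, and
$\ec_j$ from $\gamma=\max\{\alpha,\beta\}$. By \eqref{euclid} and \eqref{udef},
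\begin{equation*}
\bigl(\ea_{j+1},\ea_j,(\vu_a)_j\bigr)=\begin{cases}
(w_j,v_j,1)&\text{if $j=\alpha$ and $j$ is ordinary},\\
(v_j,w_j,-1)&\text{if $j>\alpha$ and $j$ is a junction},\\
(\ea_j,\ea_j,0)&\text{otherwise},\end{cases}
\end{equation*}
and similarly for $\eb_j$ and $\ec_j$. Consequently
\begin{equation}\label{ends}
\bar R_j^{(\vu_a)_j}s_{\ea_{j+1}}=s_{\ea_j},\qquad
s_{\eb_{j+1}}R_j^{(\vu_b)_j}=s_{\eb_j}.
\end{equation}
It remains to compare $G_j$ with $G_j^*$, which leads to the following two
results.

\begin{lemma}\label{lem_G}
For $\vL=\boldsymbol0$ and $1\leq j\leq t+2$, the series $G_j$ converges and
\begin{equation*}
G_j=s_{\ea_j}(g_{\ec_j}-g_z)s_{\eb_j}.
\end{equation*}
\end{lemma}

\begin{lemma}\label{lem_L}
For $\vL\in\Z_+^N$, the series $G_1$ converges and
\begin{equation}\label{master}
\CT(G_11)=\CT\bigl(s_{\ea_1}(g_{\ec_1}-g_z)s_{\eb_1}S_{\vL}\bigr).
\end{equation}
\end{lemma}

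\begin{proof}[Proof of lemma~\ref{lem_G}]
Put $\sigma_j=\theta(\alpha<j)+\theta(\beta<j)$. Then
$u_j=\sigma_{j+1}-\sigma_j$ if $j$ is ordinary, and $u_j=-\sigma_j$ if $j$ is a
junction. We use downward induction on $j$, and prove at the same time that
\begin{equation}\label{support}
m_{j-1}\geq m_j+\sigma_j\quad\text{in every nonzero term of $G_j$ with
$(m_{j-1},\dots,m_t)\neq\boldsymbol0$}.
\end{equation}
For $j=t+2$ the lemma is \eqref{Ma}, and \eqref{support} is vacuous. Assume
both for $j+1$. By \eqref{step} and \eqref{ends},
$G_j^*=s_{\ea_j}(g_{\ec_{j+1}}-g_z)s_{\eb_j}$. We show that $G_j$ and $G_j^*$
differ in at most one nonzero term, and that
\begin{equation}\label{diff}
G_j-G_j^*=s_{\ea_j}(g_{\ec_j}-g_{\ec_{j+1}})s_{\eb_j}.
\end{equation}
Fix a tail $(m_j,\dots,m_t)$ that gives a nonzero term of $G_{j+1}$. The empty
tail counts as zero.

\emph{Nonzero tails.} The number $d=\tilde m_j+u_j$ is
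$m_{j+1}+\sigma_{j+1}-\sigma_j$ if $j$ is ordinary, and $m_j-m_{j+1}-\sigma_j$
if $j$ is a junction. In both cases \eqref{support} for $j+1$ gives
$0\leq d\leq m_j-\sigma_j$. Equation \eqref{mn} reads $m_{j-1}+d=2(m_j+n_j)$.
If $m_{j-1}\geq0$, then $m_j+n_j\geq0$, so $\phi_j$ vanishes unless $n_j\geq0$.
Conversely, if $n_j\geq0$, then $m_{j-1}\geq2m_j-d\geq m_j+\sigma_j$. The tail
thus contributes the same terms to $G_j$ and $G_j^*$, and they
satisfy~\eqref{support}.

\emph{The zero tail.} Now $m_{j-1}=2n_j-u_j$. Since $u_j$ is even when
$\sigma_j=2$, a positive $m_{j-1}$ is at least $\sigma_j$. This completes the
proof of \eqref{support}. For $j\geq\gamma$ the zero tail does occur in
$G_{j+1}$, with coefficient $1$, because $(\vu_a)_i=(\vu_b)_i$ for $i>\gamma$.
There are three cases.
\begin{enumerate}
\item $j=\gamma$ and $j$ is ordinary, so that $(\ec_{j+1},\ec_j)=(w_j,v_j)$.
Here $u_j\in\{1,2\}$, and the only difference is that $G_j$ lacks the term
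$n_j=0$ of $G_j^*$. By \eqref{Mb}, \eqref{Ma} and \eqref{ends} this term is
\begin{equation*}
\bar R_j^{(\vu_a)_j}M_j(0,0)R_j^{(\vu_b)_j}
=s_{\ea_j}(g_{w_j}-g_{v_j})s_{\eb_j}.
\end{equation*}
\item $j>\gamma$ and $j$ is a junction, so that $(\ec_{j+1},\ec_j)=(v_j,w_j)$
and $\ea_j=\eb_j=w_j$. Here $u_j=-2$, and $G_j$ has one extra term, with
$m_{j-1}=0$, $n_j=-1$ and $\phi_j=\qbin{-1}{0}=1$. By \eqref{Ma} it equals
$M_j(0,0)=s_{\ea_j}(g_{w_j}-g_{v_j})s_{\eb_j}$.
\item In all other cases $\ec_{j+1}=\ec_j$. If $j\geq\gamma$ or $\alpha=\beta$,
then $u_j\in\{0,-1\}$, and the conditions $m_{j-1}\geq0$ and $n_j\geq0$ are
equivalent. If $j<\gamma$ and $\alpha\neq\beta$, the zero tail does not occur,
since it has $n_\gamma=u_\gamma/2=\pm\frac12$.
\end{enumerate}
In each case \eqref{diff} holds.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem_L}]
Write $P\equiv P'$ if the operator $P-P'$ maps symmetric polynomials to
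antisymmetric ones. Let $1\leq j\leq N$, so that $j$ lies in zone $0$. Then
$D_j$ preserves symmetric polynomials and $\bar R_j$ preserves antisymmetric
ones. Hence $\equiv$ survives multiplication by $D_j$ on the right and by
$\bar R_j$ on the left.

The operator $M_j(\mu,m)$ is a scalar multiple of
$s_{(1,0)}D_j^{-\mu-1}D_{j-1}^{m+1}$. For $\mu<0\leq m$ we therefore have
$M_j(\mu,m)\equiv0$, and the order $(\mu-m)j+m$ is negative. A convergent
series contains only finitely many such terms, so deleting them does not change
its class under~$\equiv$.

Let $G_N^0$ be the series $G_N$ for $\vL=\boldsymbol0$. By \eqref{Mb},
$G_N^0D_N^{L_N}$ is the series $G_N$ with the condition $m_{N-1}\geq0$ relaxed
to $m_{N-1}\geq-L_N$. Since $N\leq\beta\leq\gamma$, we have $\eb_N=\eb_1$ and
$\ec_N=\ec_1$. So by lemma~\ref{lem_G}, $G_N$ converges and
\begin{equation*}
G_N\equiv s_{\ea_N}(g_{\ec_1}-g_z)s_{\eb_1}D_N^{L_N}.
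\end{equation*}
An index $j<N$ is ordinary and has $(\vu_a)_j\geq0$ and $(\vu_b)_j=0$. By
\eqref{mn}, $m_{j-1}\geq0$ then implies $m_j+n_j\geq0$, so all nonzero terms of
$G_j$ have $n_j\geq0$. Thus $G_j$ arises from $G_j^*$ by deleting the terms
with $m_{j-1}<0$. By \eqref{step} and downward induction, $G_j$ converges and
$G_j\equiv\bar R_j^{(\vu_a)_j}G_{j+1}D_j^{L_j}$. With \eqref{ends} this gives
\begin{equation*}
G_1\equiv s_{\ea_1}(g_{\ec_1}-g_z)s_{\eb_1}D_N^{L_N}\cdots D_1^{L_1}.
\end{equation*}
Apply both sides to $1$, use lemma~\ref{lem_S}, and take constant terms.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm}]
We evaluate the two sides of \eqref{master}. By \eqref{order}, $M_1(m_0,m_1)$
has order $m_0$. So only the terms with $m_0=0$ contribute to $\CT(G_11)$, and
since $G_1$ converges only finitely many of them are nonzero. Moreover
$M_1(0,m_1)=M_1(0,0)D_0^{m_1}$, so \eqref{Ma} gives $M_1(0,m_1)1=1+O(x)$. Hence
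\begin{equation*}
\CT(G_11)=\sum_{\vm}\phi_1\cdots\phi_{t+1},
\end{equation*}
with the range of summation of definition~\ref{def_F}. For $m_0=0$ and
$j\leq t$, equation \eqref{mn} reads $2n_j=u_j+L_j-(B\vm)_j$. The explicit
powers of $q$ in $\phi_1,\dots,\phi_{t+1}$ therefore have total exponent
$\frac14\vm B\vm-\frac12\vA_{a,b}\vm+\kappa$, where
\begin{equation*}
\kappa=\tfrac14\sum_{j=1}^{t+1}\eps_j(\vu_b-\vu_a)_j
=\tfrac18(\eps_\beta-\eps_\alpha)+\tfrac14\delta_{\alpha,0}.
\end{equation*}
For the last equality, note that the signs $\eps_j$ alternate along the
junctions, so that
$\sum_j\eps_j(\vu_a)_j=\frac12(\eps_\alpha+(-1)^n)-\delta_{\alpha,0}$, and that
$\beta\neq0$. Thus the left-hand side of \eqref{master} is
$q^{\kappa-\Delta_{a,b}}F_{a,b}^{(p,k,N)}(\vL)$.

On the right-hand side, $\ea_1=(a,a-\bar a-\delta_{\alpha,0})$,
$\eb_1=(b,b-\bar b)$ and $\ec_1\in\{\ea_1,\eb_1\}$, with $a=1$ when $\alpha=0$.
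By lemma~\ref{lem_CT} and the remark after definition~\ref{def_B}, it equals
\begin{equation*}
q^{\frac14\left((2a-b)(b-\bar b)-a(a-\bar a)+\delta_{\alpha,0}\right)}
B_{a,b}^{(p,k,N)}(\vL).
\end{equation*}
By \eqref{Delta}, the exponent here is $\kappa-\Delta_{a,b}$ as well.
\end{proof}

\section{Discussion}\label{sec4}

Lemma~\ref{lem_G} has a familiar meaning at $q=1$. For $\alpha\leq\beta$,
equation \eqref{cot} shows that $G_1$ is a power of $q$ times
$s_{\ea_1}s_z^{-1}s_{z-\eb_1}$. With $q=1$ and $x=e^{\mathrm{i}\vartheta}$ this
is a constant multiple of $\sin a\vartheta\,\sin(p-b)\vartheta/\sin p\vartheta$.
After division by $\sin\vartheta$, that is the $(a,b)$ entry of
$(2\cos\vartheta-\mathcal I)^{-1}$, where $\mathcal I$ is the adjacency matrix
of a path with $p-1$ vertices. The lemma is thus a $q$-analogue of the
generating function for walks from $a$ to $b$.

The case $N=1$ of theorem~\ref{thm} is the identity of refs.~\cite{BM96,BMS98}
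for Takahashi lengths $a$ and $b$. The more elaborate identities of
ref.~\cite{BMS98} for other values of $b$ are not part of the theorem and are
not treated here. For $k=1$, formula \eqref{Delta} reduces to the value
$\Delta_{a,b}=(b-a)/4$ found in ref.~\cite{SW98}.

Finally, the upper bound on $N$ in \eqref{range} plays no role in
lemma~\ref{lem_G}. In lemma~\ref{lem_L}, the condition $N\leq\beta$ places
$s_{\eb_1}$ to the left of all the $D_j$, and $N\leq\nu_0$ ensures that the
discarded terms involve division by $x^{-1}-x$ only. Beyond zone $0$ the
operators $R_j$ need not preserve Laurent polynomials. The extension to
$N>\nu_0$ asked for in ref.~\cite{SW98} would therefore require a finer
treatment of these terms.

\begin{thebibliography}{99}

\bibitem{Andrews76}
G.~E.~Andrews, {\em The Theory of Partitions}
(Addison-Wesley, Reading, Massachusetts, 1976), chapter~3.

\bibitem{BR18}
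A.~Berenstein and V.~Retakh, {\em Noncommutative marked surfaces},
Adv.\ Math.\ {\bf 328} (2018), 1010--1087; arXiv:1510.02628.

\bibitem{BM96}
A.~Berkovich and B.~M.~McCoy,
{\em Continued fractions and fermionic representations for characters of
$M(p,p')$ minimal models}, Lett.\ Math.\ Phys.\ {\bf 37} (1996), 49--66.

\bibitem{BMS98}
A.~Berkovich, B.~M.~McCoy and A.~Schilling,
{\em Rogers--Schur--Ramanujan type identities for the $M(p,p')$ minimal models
of conformal field theory}, Commun.\ Math.\ Phys.\ {\bf 191} (1998), 325--395;
q-alg/9607020.

\bibitem{Burge93}
W.~H.~Burge, {\em Restricted partition pairs},
J.\ Combin.\ Theory Ser.\ A {\bf 63} (1993), 210--222.

\bibitem{DFK14}
P.~Di~Francesco and R.~Kedem,
{\em Quantum cluster algebras and fusion products},
Int.\ Math.\ Res.\ Not.\ (2014), 2593--2642; arXiv:1109.6261.

\bibitem{DFK18}
P.~Di~Francesco and R.~Kedem,
{\em Difference equations for graded characters from quantum cluster algebra},
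Transform.\ Groups {\bf 23} (2018), 391--424; arXiv:1505.01657.

\bibitem{FLPW00}
O.~Foda, K.~S.~M.~Lee, Y.~Pugai and T.~A.~Welsh,
{\em Path generating transforms},
Contemp.\ Math.\ {\bf 254} (2000), 157--186; math/9810043.

\bibitem{FLW98}
O.~Foda, K.~S.~M.~Lee and T.~A.~Welsh,
{\em A Burge tree of Virasoro-type polynomial identities},
Int.\ J.\ Mod.\ Phys.\ A {\bf 13} (1998), 4967--5012; q-alg/9710025.

\bibitem{FW00}
O.~Foda and T.~A.~Welsh, {\em On the combinatorics of Forrester--Baxter models},
in Physical Combinatorics, Progr.\ Math.\ {\bf 191}
(Birkh\"auser, Boston, 2000), 49--103; math/0002100.

\bibitem{HKOTY99}
G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
{\em Remarks on fermionic formula},
Contemp.\ Math.\ {\bf 248} (1999), 243--291; math/9812022.

\bibitem{KL97}
A.~N.~Kirillov and N.~A.~Liskova,
{\em Completeness of Bethe's states for generalized $XXZ$ model},
hep-th/9403107.

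\bibitem{SW98}
A.~Schilling and S.~O.~Warnaar,
{\em Supernomial coefficients, polynomial identities and $q$-series},
Ramanujan J.\ {\bf 2} (1998), 459--494; q-alg/9701007.

\bibitem{TS72}
M.~Takahashi and M.~Suzuki,
{\em One-dimensional anisotropic Heisenberg model at finite temperatures},
Prog.\ Theor.\ Phys.\ {\bf 48} (1972), 2187--2209.

\end{thebibliography}

\end{document}
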